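# The error exponent of deterministic finite-memory hypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellman and Cover found the least error probability of a randomized $S$-state test between two distributions in 1970. For deterministic machines, even the exponential rate in $S$ has remained unknown. We characterize it for every pair of full-support distributions on a finite alphabet. The exponent exists, the trade-off between the two error exponents is linear, and the optimum is given by a variational formula with an explicit convergence rate. For coins with biases in $[1/3,2/3]$ we evaluate the formula in closed form. For example, the optimal error for $1/3$ against $2/3$ is $(1+\sqrt3)^{-S/2+o(S)}$. We also determine exactly when randomization improves the exponent. Finally, we find the deterministic exponent against an adaptive adversary for a large range of coins, and show that elsewhere an adversary can reduce it by an unbounded factor.

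## 1. The problem and previous results

Let $P\ne Q$ be distributions with full support on a finite alphabet $\mathcal X$. A *machine* has $S\ge2$ states, an initial state $s_0$, a transition map $T(s,c)$ and an output map $d(s)\in\{0,1\}$. It reads i.i.d. letters. Let $\varepsilon_0$ be the long-run expected fraction of time that it outputs 1 under $P$, and $\varepsilon_1$ the fraction that it outputs 0 under $Q$. Define

$$E(P,Q)=\lim_{S\to\infty}-\frac1S\log\min_{\text{$S$-state machines}}\max(\varepsilon_0,\varepsilon_1).$$

Existence of the limit is part of our result. Logarithms are natural and $\bar p=1-p$. For coins, $P=\mathrm{Ber}(p)$ and $Q=\mathrm{Ber}(q)$. Put

$$\gamma=\max_c\frac{Q(c)}{P(c)}\cdot\max_c\frac{P(c)}{Q(c)}.$$

The best previous results are as follows; see also the survey [6].

* Hellman and Cover [1] proved that the exponent for randomized machines is $\frac12\log\gamma$. Deterministic machines can be much worse [2], but their error still decays exponentially [3].
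* For $p<q=\bar p$, Shubert and Anderson [4] achieved the exponent $\frac12\log\frac qp\,\big(1+\frac{\log q}{\log p}\big)$.
* For $p<q$, Berg, Ordentlich and Shayevitz [5] proved the lower and upper bounds
$$\frac{\log p\log\bar q-\log q\log\bar p}{-\log(p\bar pq\bar q)}\qquad\text{and}\qquad\Big(\frac1{|\log\min(p,\bar p)|}+\frac1{|\log\min(q,\bar q)|}\Big)^{-1}.$$
These meet in certain limits where a bias tends to 0 or 1.
* Managoli and Prabhakaran [7] let an adaptive adversary choose the law of each sample from a convex set. They proved that the randomized exponent equals that of the hardest i.i.d. pair. They extended the two deterministic lower bounds above to adversarial coins, and noted that the deterministic exponent is unknown even without an adversary.

To our knowledge, $E$ was not known for any pair of distinct biases in $(0,1)$.

## 2. New results

A *scheme of length $n$* acts on a pool of tokens, whose weights are functions of a distribution $R$ on $\mathcal X$. Initially there is one token, of weight 1. Step $k=1,\dots,n$ is as follows.

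1. Choose a letter $c_k$, and let $F$ be the total weight in the pool.
2. For each $c\ne c_k$, add a token of weight $F\,R(c)/R(c_k)$.
3. Discard any set of tokens, leaving at least one.

The *value* $Z(R)$ of the scheme is the final total weight. A scheme encodes an $n$-state *ladder*: an automaton that climbs one rung on a designated letter, and otherwise stays or falls (Lemma 2). Maximizing over the finitely many schemes of length $n$, define

$$W_n(\alpha)=\begin{cases}\max Z(P)/Z(Q)^\alpha,&0\le\alpha\le1,\\ \max Z(Q)^\alpha/Z(P),&\alpha>1,\end{cases}$$

$$h(\alpha)=\lim_n\tfrac1n\log W_n(\alpha),\qquad \Lambda(P\|Q)=\min_{\alpha\ge0}h(\alpha).$$

Write $\Lambda_0=\Lambda(P\|Q)$ and $\Lambda_1=\Lambda(Q\|P)$.

**Theorem 1 (the exponent).** Both $\Lambda_0$ and $\Lambda_1$ are positive, and

$$\boxed{\ \frac1{E(P,Q)}=\frac1{\Lambda_0}+\frac1{\Lambda_1}.\ }$$

More precisely:

(a) Every $S$-state machine with $\varepsilon_0,\varepsilon_1\le\frac12$ satisfies
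$$\frac{\log(1/\varepsilon_0)}{\Lambda_0}+\frac{\log(1/\varepsilon_1)}{\Lambda_1}\le S+O_{P,Q}(\log S).$$

(b) For each $t\in(0,1)$ there are $S$-state machines with $\varepsilon_0\le e^{-t\Lambda_0S+o(S)}$ and $\varepsilon_1\le e^{-(1-t)\Lambda_1S+o(S)}$.

(c) For all $n\ge1$ and $\alpha\ge0$,
$$0\le h(\alpha)-\tfrac1n\log W_n(\alpha)\le|1-\alpha|\,\frac{\log(n|\mathcal X|)}n .$$
Consequently $E$ can be computed to any prescribed accuracy.

For $0<r<1$, put

$$z_r=\frac r{1-r},\qquad L(r)=\log\frac{1+\sqrt{1+4z_r}}2,\qquad\tau(r)=\frac{\log z_r}{L(r)}.$$

**Theorem 2 (closed form).** If $\frac12\le q\le\frac23$, $0<p\le\frac23$ and $p\ne q$, then
$$\Lambda(p\|q)=L(p)\,|\tau(p)-\tau(q)|.$$
Since $\Lambda(p\|q)=\Lambda(\bar p\|\bar q)$, this gives $E(p,q)$ for all distinct $p,q\in[\frac13,\frac23]$. In particular,
$$E(p,\bar p)=\frac12\log\frac{\bar p}p\,\Big(1+\frac{L(p)}{L(\bar p)}\Big)\qquad\text{for }\tfrac13\le p<\tfrac12 .$$

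Machines attaining this exponent are built from stretches of two walks: "one step forward or one back" and "one step forward or two back".

| $(p,q)$ | previous lower bound | exact exponent | previous upper bound |
|---|---|---|---|
| $(1/3,\,2/3)$ | 0.4745 [4] | $\frac12\log(1+\sqrt3)\approx0.5025$ | 0.5493 [5] |
| $(1/2,\,2/3)$ | 0.1662 [5] | $\big(1/\log2+1/\log\frac{1+\sqrt5}2\big)^{-1}\approx0.2840$ | 0.3466 [1] |

**Theorem 3 (when randomization helps).** Let $\mathcal X_+$ and $\mathcal X_-$ be the sets of letters that maximize and minimize $Q/P$. Then $E$ equals the randomized exponent $\frac12\log\gamma$ if and only if
$$Q(\mathcal X_-)\ge\min_{c\in\mathcal X_+}Q(c)\qquad\text{and}\qquad P(\mathcal X_+)\ge\min_{c\in\mathcal X_-}P(c).$$
In particular, randomization strictly improves the exponent for every pair of coins.

Now take the adversarial model of [7], with $0<p<q<1$. Knowing the past, an adversary chooses the bias of each sample from $[0,p]$ under hypothesis 0 and from $[q,1]$ under hypothesis 1. Let $\Gamma(p,q)$ be the $\liminf$ of $-\frac1S\log$ of the minimax long-run error of deterministic $S$-state machines.

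**Theorem 4 (adversarial testing).**

(a) If $p\le\frac12\le q$, or if $p,q\in[\frac13,\frac23]$, then $\Gamma(p,q)=E(p,q)$.

(b) If $p=1-2\eta$ and $q=1-\eta$ with $\eta\to0$, then $\Gamma=O(\eta)$, whereas $E=\Omega(1/\log(1/\eta))$.

Thus the reduction to a hardest i.i.d. pair, proved in [7] for randomized machines, fails for deterministic machines by an unbounded factor.

We use several earlier ideas. Balancing stationary flows across cuts comes from [1]. The separate treatment of closed classes and transient states follows [5]. Using the data as a source of randomness appears in [3], and using monotonicity against an adversary comes from [7]. The main new steps are the reduction of arbitrary automata to ladders (Lemma 2), the splitting of a machine in Section 4.2, and the extremal inequality of Lemma 5.

## 3. Bridges and ladders

A *bridge of size $n$* consists of $n$ inner states with deterministic transitions, two terminals $\oplus,\ominus$, and two entry points $s^+,s^-$, which may be terminals. We require that:

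* a terminal is reachable from every inner state;
* $\oplus$ is reachable from $s^+$, and $\ominus$ is reachable from $s^-$.

Under i.i.d. input with law $R$, let $a_R$ be the probability of ending at $\oplus$ from $s^+$, and $b_R$ the probability of ending at $\ominus$ from $s^-$. The *vector* of the bridge is

$$(x,y)=\Big(\log\frac{b_P}{a_P},\ \log\frac{b_Q}{a_Q}\Big).$$

Let $K$ be the closure of the set of points $(x,y)/n$ over all bridges with $n\ge1$. It is bounded, because $a_R,b_R\ge(\min_cR(c))^n$. Exchanging the terminals and the entry points shows that $K=-K$.

To *concatenate* two bridges, redirect $\oplus_1$ to $s_2^+$ and $\ominus_2$ to $s_1^-$, and use the entry points $s_1^+$ and $s_2^-$. With $D=1-(1-a_2)(1-b_1)$, the result has $a=a_1a_2/D$ and $b=b_1b_2/D$. So sizes and vectors add, and $K$ is convex. Also

$$\frac1a-1=\Big(\frac1{a_1}-1\Big)+\frac{b_1}{a_1}\Big(\frac1{a_2}-1\Big).\tag{1}$$

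Consider a single state $s^+$ that goes to $\oplus$ on the letter $c$ and to $\ominus$ otherwise, with $s^-=\ominus$. Its vector is $(-\log P(c),-\log Q(c))$. Letters with $P(c)<Q(c)$ and $P(c)>Q(c)$ give linearly independent vectors. Hence $0$ is an interior point of $K$.

**Lemma 1.** Let $\ell_0=\max\{x:(x,y)\in K,\ y\le0\}$ and $\ell_1=\max\{y:(x,y)\in K,\ x\le0\}$. Write $y^+=\max(y,0)$. Every bridge of size $n$ satisfies

$$\frac x{\ell_0}\le n+\frac{y^+}{\ell_1},\qquad\frac y{\ell_1}\le n+\frac{x^+}{\ell_0}.\tag{2}$$

*Proof.* By scaling and symmetry, it suffices to prove the first inequality for $(x,y)\in K$ with $n=1$. It is immediate if $y\le0$. Otherwise, take $(x',-\ell_1)\in K$ with $x'\ge0$, and put $t=y/\ell_1$. Then $(x+tx',0)/(1+t)\in K$, so $x\le\ell_0(1+t)$. ∎

In the proofs we also allow a scheme to empty its pool, and then give it the value $Z=0$.

**Lemma 2 (ladders are optimal).** For $0\le\alpha\le1$, the maximum of $x-\alpha y$ over bridges of size $n$ is $\log W_n(\alpha)$.

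*Proof.* Given a bridge, add edges $\oplus\to s^-$ and $\ominus\to s^+$ of probability 1. The resulting chain has a unique closed class, which contains both terminals. Restrict to that class, and let $\mu_R$ be the invariant measure with $\mu_R(\oplus)=1$. Watching the chain only at the terminals gives $\mu_R(\ominus)=b_R/a_R$.

The *flow* $f_R$ of an edge is its probability times the measure of its tail. Different letters count as different edges. The flow into any set of states equals the flow out.

*Upper bound.* We grow a set of states from $U_0=\{\oplus\}$. Let $F_R$ be the flow out of $U_{k-1}$. The flows of the entering edges also sum to $F_R$, so some entering edge $e$ satisfies

$$\frac{f_P(e)}{F_P}\le\frac{f_Q(e)}{F_Q}=:\theta_k\le1.\tag{3}$$

If $e$ is the edge out of $\ominus$, stop. Otherwise $e=(s,c_k)$ for an inner state $s$, and we set $U_k=U_{k-1}\cup\{s\}$. The process stops after $m\le n$ states have been added.

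Define a random scheme of length $m$ whose tokens are labelled by edges. The initial token is the edge out of $\oplus$. Step $k$ uses the letter $c_k$, and its new tokens are the other edges $(s,c)$ out of the added state. It discards all tokens whose edges end in $U_k$. Independently, with probability $1-\theta_k$, it also discards all its new tokens. Count a discarded token as having weight zero.

We claim that after step $k$, the token of each edge $g$ leaving $U_k$ has expected weight exactly $f_Q(g)$ at $Q$, and at least $f_P(g)$ at $P$. Indeed, a new token $(s,c)$ has expected weight
$$\theta_k\cdot\mathbb E[\text{previous total weight}]\cdot R(c)/R(c_k),$$
while its edge has flow $f_R(e)R(c)/R(c_k)$. The claim follows from (3) by induction.

Applying (3) at the stopping step, with $\theta=\theta_{m+1}$, gives
$$b_P/a_P\le\theta\,\mathbb EZ(P),\qquad b_Q/a_Q=\theta\,\mathbb EZ(Q).$$
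A step may discard just its new tokens, so $W_m\le W_n$. Thus every outcome satisfies $Z(P)\le W_n(\alpha)Z(Q)^\alpha$. Jensen's inequality and $\theta\le\theta^\alpha$ now give
$$b_P/a_P\le W_n(\alpha)\,(b_Q/a_Q)^\alpha .$$

*Lower bound.* Given a scheme, build a ladder on the states $1,\dots,n$, with $\oplus=0$, $\ominus=n+1$ and $s^+=n$. State $k$ moves to $k-1$ on $c_k$. On $c\ne c_k$ it moves to $j$, where $j\ge k$ is the step at which the corresponding token is discarded; take $j=n+1$ if the token survives. Define $s^-$ in the same way from the initial token.

The pool is never empty, so the closed chain is irreducible. Exactly one edge enters each set $\{0,\dots,k\}$. Hence (3) holds with both sides equal to 1, and the computation above gives $b_R/a_R=Z(R)$. ∎

By Lemma 2 and concatenation, $\log W_n(\alpha)$ is superadditive for $\alpha\le1$. So its normalized limit exists, equals the supremum, and satisfies

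$$h(\alpha)=\max_{(x,y)\in K}(x-\alpha y).\tag{4}$$

The same holds for $\alpha>1$, because $K=-K$ and

$$W_n(\alpha;P,Q)=W_n(1/\alpha;Q,P)^\alpha.\tag{5}$$

Since $0$ is interior to $K$, Lagrange duality gives $\min_{\alpha\ge0}h(\alpha)=\ell_0$. Therefore

$$\Lambda_0=\ell_0>0,\qquad\Lambda_1=\ell_1>0 .$$

We need one more tool. For $0\le\alpha<1$ and a positive function $F$ of $R$, put
$$\Psi(F)=\big(F(P)/F(Q)^\alpha\big)^{1/(1-\alpha)},\qquad\Psi(0)=0.$$
Then $\Psi$ is multiplicative. It is also subadditive, since Hölder's inequality gives
$$\sum_iF_i(P)=\sum_i\Psi(F_i)^{1-\alpha}F_i(Q)^\alpha\le\Big(\sum_i\Psi(F_i)\Big)^{1-\alpha}\Big(\sum_iF_i(Q)\Big)^\alpha .$$

## 4. Proof of Theorem 1

### 4.1 Achievability

Fix $\delta>0$. Since $0$ is interior to the convex set $K$, some bridge, of size $n$, has $y<0$ and $x\ge(\Lambda_0-\delta)n$. Concatenate $\lfloor t(S-2)/n\rfloor$ copies of it to form $\mathcal B'$. By (1), $a'_Q=\Omega(1/S)$. Moreover,
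$$a'_P\le a'_P/b'_P\le e^{-t(\Lambda_0-\delta)S+O(1)}.$$

Exchanging the hypotheses and the terminals gives a bridge $\mathcal B''$ of size at most $(1-t)(S-2)$ with
$$b''_P=\Omega(1/S),\qquad b''_Q\le e^{-(1-t)(\Lambda_1-\delta)S+O(1)}.$$

Concatenate $\mathcal B''$ and $\mathcal B'$, in that order. Make $\ominus$ and $\oplus$ absorbing, with outputs 0 and 1, and start at the entry $s^+$ of $\mathcal B'$. The machine alternately attempts to cross the two bridges until one attempt succeeds. Hence $\varepsilon_0\le a'_P/b''_P$ and $\varepsilon_1\le b''_Q/a'_Q$. Letting $\delta\to0$ slowly proves (b).

### 4.2 Converse

Write $\lesssim$ for an inequality up to an additive $O_{P,Q}(\log S)$. Put
$$\xi(t)=\frac{\log(1/t)}{\Lambda_0},\qquad\zeta(t)=\frac{\log(1/t)}{\Lambda_1},\qquad A=\xi(\varepsilon_0),\qquad B=\zeta(\varepsilon_1).$$
We must show that $A+B\lesssim S$. We do so by bounding $A$ and $B$ by the sizes of disjoint sets of states.

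Delete all unreachable states. The closed communicating classes are the same under $P$ and $Q$. For a state $w$ in such a class, let $\mu_R(w)$ be its stationary probability within the class. Put $\xi_w=\xi(\mu_P(w))$ and $\zeta_w=\zeta(\mu_Q(w))$.

**Lemma 3.** Let $C$ be a closed class and let $u\in V\subsetneq C$. Then some $w\in C\setminus V$ satisfies
$$\xi_w-\xi_u\lesssim|V|+(\zeta_w-\zeta_u)^+.$$
The same statement holds with $\xi$ and $\zeta$ exchanged.

*Proof.* Form a bridge with inner states $V$ and $s^+=u$. Redirect transitions into $u$ to $\ominus$, and transitions leaving $V$ to $\oplus$.

For $w\in C\setminus V$, let $b_R(w,c)$ be the probability that the chain started at $T(w,c)$ visits $u$ before $C\setminus V$, counting time zero. Stationarity of the chain watched on $\{u\}\cup(C\setminus V)$ gives
$$\mu_R(u)\,a_R=\sum_{w\in C\setminus V}\sum_c\mu_R(w)R(c)\,b_R(w,c).$$

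Choose $(w,c)$ to maximize $\mu_P(w)b_P(w,c)$. Take $s^-=T(w,c)$, or $s^-=\ominus$ if that state is $u$. Then
$$\frac{b_P}{a_P}\ge\frac{\mu_P(u)}{S\mu_P(w)},\qquad\frac{b_Q}{a_Q}\le\frac{\mu_Q(u)}{Q(c)\mu_Q(w)} .$$
Now apply (2). ∎

Let $\rho_R(C)$ be the probability that the machine ends in the class $C$. Since both errors are at most $\frac12$, there are closed classes $C_0,C_1$ and states $u\in C_0$, $v\in C_1$ such that
$$d(u)=0,\quad\rho_P(C_0)\mu_P(u)\ge\tfrac1{2S},\qquad d(v)=1,\quad\rho_Q(C_1)\mu_Q(v)\ge\tfrac1{2S}.$$
In particular, $\xi_u\lesssim0$ and $\zeta_v\lesssim0$.

**Case 1: $C_0=C_1=C$.** This class is reached with probability at least $1/(2S)$ under both laws. Thus, for $w\in C$, $d(w)=1$ implies $\xi_w\gtrsim A$, and $d(w)=0$ implies $\zeta_w\gtrsim B$. Define
$$U=\{v\}\cup\{w\in C\setminus\{u\}:\xi_w-A>\zeta_w-B\},\qquad V=C\setminus U.$$

Every $w\in U$ satisfies
$$\xi_w-A\gtrsim(\zeta_w-B)^+.\tag{6}$$
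For $w\ne v$, this holds because the larger of the two differences is $\gtrsim0$. For $w=v$, it holds because $\xi_v\gtrsim A$ and $\zeta_v\lesssim0$.

Apply Lemma 3, using $\xi_u\lesssim0$ and $\zeta_u\gtrsim B$. It gives $w\in U$ with $\xi_w\lesssim|V|+(\zeta_w-B)^+$. By (6), $A\lesssim|V|$. Symmetrically, $B\lesssim|U|$.

**Case 2: $C_0\ne C_1$.** First, $\xi_v\lesssim|C_1|$. This is clear if $v$ maximizes $\mu_P$ on $C_1$. Otherwise, apply Lemma 3 to a maximizing state and the set $C_1\setminus\{v\}$. Since $\varepsilon_0\ge\rho_P(C_1)\mu_P(v)$, and symmetrically for $\varepsilon_1$,

$$A\lesssim\xi(\rho_P(C_1))+|C_1|,\qquad B\lesssim\zeta(\rho_Q(C_0))+|C_0|.\tag{7}$$

In this case $s_0$ is transient. Let $G_R(w)$ be the expected number of visits to a transient state $w$. Partition the transient states into
$$U=\{w:\xi(G_P(w))>\zeta(G_Q(w))\}$$
and its complement $V$. Let $a_R(s)$ be the probability, starting from $s$, that the first state outside $U$ lies in $C_1$, counting time zero. Decomposing at the last visit to $V$ gives
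$$\rho_R(C_1)=a_R(s_0)+\sum_{w\in V}\sum_cG_R(w)R(c)\,a_R(T(w,c)).$$

Each term has the form $f_R\,a_R(s)$, where $\xi(f_P)\lesssim\zeta(f_Q)$ by the definition of $V$. Choose the term that is largest under $Q$. It satisfies $\zeta(f_Q)+\zeta(a_Q(s))\lesssim0$.

Consider the bridge on $U$ in which exits to $C_1$ lead to $\oplus$, all other exits lead to $\ominus$, $s^+=s$ and $s^-=\ominus$. By (2),
$$\xi(a_P(s))\le|U|+\zeta(a_Q(s)).$$
(This is trivial if $s\in C_1$.) Therefore
$$\xi(\rho_P(C_1))\le\xi(f_P)+\xi(a_P(s))\lesssim\zeta(f_Q)+\zeta(a_Q(s))+|U|\lesssim|U|.$$
Symmetrically, $\zeta(\rho_Q(C_0))\lesssim|V|$. The sets $U,V,C_0,C_1$ are disjoint, so (7) gives $A+B\lesssim S$.

This proves (a). Together with (b) at $t=\Lambda_1/(\Lambda_0+\Lambda_1)$, it gives the formula for $E$.

### 4.3 The convergence rate

Let $\alpha<1$, and let $w_n=W_n(\alpha)^{1/(1-\alpha)}$ be the maximum of $\Psi(Z)$ over schemes of length $n$.

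After $n$ steps the pool has at most $n|\mathcal X|$ tokens. By linearity, a scheme of length $n+m$ has value $\sum_eG_eZ_e$, summed over these tokens. Here $G_e$ is the weight of $e$, which is the value of a scheme of length $n$. The factor $Z_e$ is the value of the remaining $m$ steps started from $e$ alone with weight 1. Subadditivity gives
$$w_{n+m}\le n|\mathcal X|\,w_nw_m .$$
Iterating proves the upper bound in (c). The lower bound follows from superadditivity. The case $\alpha>1$ follows from (5).

For $\alpha=1$, each step multiplies the largest ratio of $P$-weight to $Q$-weight by at most $\gamma$, and this factor can be attained. So $W_n(1)=\gamma^n$ and $h(1)=\log\gamma$.

Finally, (4) gives $h(\alpha)\ge\alpha\log(1/Q(c))+\log P(c)$ for every letter $c$. The minimizing $\alpha$ therefore lies in an explicit bounded interval, on which (c) is a uniform estimate. ∎

## 5. Coins: proof of Theorem 2

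Regard weights as functions of the odds $z=R(1)/R(0)$. A step with $c_k=1$ adds one token of weight $F/z$. A step with $c_k=0$ adds one token of weight $zF$. Call a scheme a *queue* if every $c_k=1$ and tokens are discarded oldest first.

### 5.1 Reduction to queues

**Lemma 4.** Let $p<q$, $0\le\alpha<1$ and $\kappa\ge1+\Psi(z)$. Suppose that, for every $n$, all queues of length $n$ satisfy $\Psi(Z)\le\kappa^n$. Then so do all schemes.

*Proof.* First suppose that every $c_k=1$. Represent the tokens, in order of creation, by consecutive intervals $I_0,\dots,I_n$ whose lengths are their $Q$-weights. Let $A_k$ be the union of the intervals in the pool after step $k$.

On $I_j$, let $\sigma$ be the ratio of the token's $P$-weight to its $Q$-weight. Then $\sigma=1$ on $I_0$. On $I_{k+1}$, it equals $\gamma=z_q/z_p$ times the average of $\sigma$ over $A_k$. Also $Z(Q)=|A_n|$ and $Z(P)=\int_{A_n}\sigma$.

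Let $A_k^*$ be the rightmost subinterval of $I_0\cup\dots\cup I_k$ of length $|A_k|$. Both its endpoints are nondecreasing in $k$, because $|A_k|\le|A_{k-1}|+|I_k|$. Define $\sigma^*$ by the same recursion as $\sigma$, with $A_k^*$ in place of $A_k$.

The average of a nondecreasing function over an interval is nondecreasing in both endpoints. Since $\gamma>1$, induction shows that $\sigma^*$ is nondecreasing. A second induction gives $\sigma\le\sigma^*$ and $\int_{A_k}\sigma\le\int_{A_k^*}\sigma^*$.

Choose independent uniform points, one in each $I_j$. Form a random queue by keeping token $j$ for as long as its point lies in $A_k^*$. A token's weight is independent of its own point. By induction, the expected total weight after step $k$ is $|A_k^*|$ at $Q$ and $\int_{A_k^*}\sigma^*$ at $P$. So the random value $\tilde Z$ satisfies
$$\mathbb E\tilde Z(Q)=Z(Q),\qquad\mathbb E\tilde Z(P)\ge Z(P).$$
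Jensen's inequality gives $Z(P)\le\kappa^{(1-\alpha)n}Z(Q)^\alpha$, as required.

For general schemes, use induction on $n$. Suppose that $c_k=0$. Separate the contribution of the token created at step $k$:
$$Z=Z_1+zZ_2Z_3 .$$
Here $Z_1,Z_2,Z_3$ are zero or are values of schemes of lengths $n-1$, $k-1$ and $n-k$. Hence $\Psi(Z)\le(1+\Psi(z))\kappa^{n-1}\le\kappa^n$. ∎

### 5.2 The extremal inequality

Suppose a queue holds $m_k$ tokens just before step $k$, and $m_{n+1}$ tokens at the end. Then $m_1=1$ and $1\le m_{k+1}\le m_k+1$. Token $k$ has weight $N_k/z^k$, and the value is $Z=N_{n+1}/z^n$, where

$$N_0=1,\qquad N_k=\sum_{j=1}^{m_k}z^{j-1}N_{k-j}.\tag{8}$$

Let $\lambda(z)=(1+\sqrt{1+4z})/2$. This is the growth rate of (8) when $m_k=2$ for all $k\ge2$.

**Lemma 5.** For every such sequence $(m_k)$ and every $n\ge1$, the ratio $\log N_n(z)/\log\lambda(z)$ is nondecreasing on $0<z\le2$.

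*Proof.* Put $u=\lambda-1\in(0,1]$, so that $z=u(1+u)$. For a positive function $F$, write
$$\partial F=z\,\frac{d}{du}\log F.$$
Thus $\partial$ of a product is the sum of the $\partial$'s, and $\partial$ of a sum is their weighted average. We have $\partial\lambda=u$ and $\partial u=1+u$. We must prove

$$\partial N_n\ge\beta\log N_n,\qquad\text{where }\beta=\frac u{\log(1+u)}\le\frac1{\log2}.\tag{9}$$

If $m_k=1$ for some $2\le k\le n$, then $N_n$ is the product of $N_{k-1}$ and a shorter polynomial of the form (8). By induction, we may therefore assume $m_k\ge2$ for $k\ge2$. We may also set $m_{n+1}=m_n+1$, which gives $N_{n+1}=(1+z)N_n$.

**Step 1: ratios.** Put $r_k=N_k/N_{k-1}$ and $g_k=z/r_k$. Then
$$r_k=1+g_{k-1}+g_{k-1}g_{k-2}+\cdots\qquad(m_k\text{ terms}).\tag{10}$$

We claim that $r_k=1+z\pi_k$, where $\pi_k\in[0,1]$ is nonincreasing in $z$. This holds with $\pi_1=0$. If it holds up to $k$, then $g_j=1/(1/z+\pi_j)$ is increasing for $j\le k$. Now $\pi_{k+1}$ is the fraction of the sum (10) contributed by its first $m_{k+1}-1$ terms. The ratio of each term to the preceding one is increasing, so this fraction is nonincreasing. This proves the claim.

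It follows that $g_k\ge z/(1+z)$ and
$$\partial g_k\ge\frac{(1+2u)g_k}z\ge\frac{1+2u}{1+u+u^2}\ge1.\tag{11}$$
Also, $H_k:=r_k+u=\lambda(1+u\pi_k)$ satisfies $\partial H_k\le2u$.

**Step 2: a product formula.** Put $M_k=N_k+uN_{k-1}$. Then $M_1=\lambda$ and $M_{n+1}=\lambda^2N_n$. Define
$$D_k=g_{k-1}+g_{k-1}g_{k-2}+\cdots\qquad(m_{k+1}-2\text{ terms}).$$
Then $D_1=0$, $0\le D_k\le r_k-1\le z$, and $H_{k+1}=\lambda+g_k+g_kD_k$. Direct substitution gives
$$\frac{M_{k+1}}{\lambda M_k}=\frac{H_{k+1}}{\lambda+g_k}=1+\delta_k,\qquad\delta_k=\frac{uD_k}{H_k}.$$
Hence $N_n=\lambda^{n-1}\prod_{k=1}^n(1+\delta_k)$.

Let $\Delta_k=\partial(1+\delta_k)$, so that $\Delta_1=0$. By (11), $\partial(\lambda+g_k)\ge u$. Therefore
$$\Delta_k=\partial H_{k+1}-\partial(\lambda+g_k)\le u\le1.\tag{12}$$

We will show, for $2\le k\le n$, that
$$\Delta_k\ge0\qquad\text{and}\qquad5\Delta_k+\Delta_{k-1}\ge6\beta\log(1+\delta_k).\tag{13}$$
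Summing (13) gives $\sum_k\Delta_k\ge\beta\sum_k\log(1+\delta_k)$. Since $\partial\lambda=\beta\log\lambda$, this proves (9).

**Step 3: proof of (13).** If $D_k=0$, then $\Delta_k=0$, and (13) follows from $\Delta_{k-1}\ge0$, which holds by induction.

Otherwise, abbreviate $g=g_{k-1}$, $D=D_k$ and $\omega=\delta_k/(1+\delta_k)$. By the identity in (12), at index $k-1$,
$$\Delta_k=\omega\,\partial\delta_k=\omega(J-\Delta_{k-1}),\qquad J:=1+u+\partial D-\partial(\lambda+g).$$

Put $s=(1+z)g/z$ and $t=(1+z)D/z$, so that $1\le s\le t\le3$. Since $u/(1+z)\le\frac13$, we have $g/\lambda\le s/3$ and $D/\lambda\le t/3$.

By (11), each term of $D$ after the first has $\partial$ at least $\partial g+1$. So $\partial D\ge\partial g+1-s/t$. Using (11) again, together with $g/\lambda=ug/z$,
$$\partial g-\partial(\lambda+g)=\frac{\partial g-u}{1+g/\lambda}\ge\frac{(1+2u)g/z-u}{1+ug/z}=1-u+\frac{s-1}{1+g/\lambda}.$$
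Both $1+s/3$ and $t$ are at most $1+2t/3$. Therefore
$$J\ge2+\frac{s-1}{1+s/3}+\frac{t-s}t\ge2+\frac{t-1}{1+2t/3}=1+\frac{5t}{3+2t}.$$

Moreover, $\delta_k\le D/(\lambda+D)\le t/(3+t)$, so $\omega\le t/(3+2t)\le\frac13$. Since $t\ge1$, we conclude that
$$J\ge2+(5\omega-1)^+.$$
With $0\le\Delta_{k-1}\le1$, this gives $\Delta_k\ge0$ and
$$5\Delta_k+\Delta_{k-1}=5\omega J-(5\omega-1)\Delta_{k-1}\ge\begin{cases}10\omega,&\omega\le1/5,\\1+25\omega^2,&\omega\ge1/5.\end{cases}$$

On the other hand, for $\omega\le\frac13$ the power series gives
$$\log(1+\delta_k)=-\log(1-\omega)\le\omega+\tfrac23\omega^2.$$
Since $6\beta<8.7$, the right side of (13) is at most $8.7\omega+5.8\omega^2$. This is at most $10\omega$ when $\omega\le\frac15$. It is always at most $1+25\omega^2$, because $19.2\omega^2-8.7\omega+1$ has discriminant $75.69-76.8<0$. This proves (13). ∎

### 5.3 Completing the proof

Let $p<q\le\frac23$ and $\alpha=L(p)/L(q)<1$. By Lemma 5, every queue has $\Psi(N_{n+1})\le1$. So $\Psi(Z)\le\kappa^n$ for queues, with $\kappa=1/\Psi(z)$.

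Write $u_r=\lambda(z_r)-1$. Then $u_p=(1+u_q)^\alpha-1\le\alpha u_q$, and hence
$$\Psi(z)=(u_p/u_q^\alpha)^{1/(1-\alpha)}\le\alpha^{1/(1-\alpha)}u_q\le1/e.$$
Thus $\kappa\ge1+\Psi(z)$, and Lemma 4 gives
$$0<h(\alpha)\le\alpha\log z_q-\log z_p=L(p)\big(\tau(q)-\tau(p)\big).\tag{14}$$

If instead $q<p\le\frac23$, exchange the hypotheses and use (5). In both cases,
$$\Lambda(p\|q)\le L(p)|\tau(p)-\tau(q)|.$$

For the reverse inequality, consider the queues that keep the newest token and the two newest tokens, respectively. Their ladders move one step forward on a 1, and one or two steps back on a 0. By (8), their normalized vectors tend to
$$v_1=(-\log z_p,-\log z_q),\qquad v_2=v_1+(L(p),L(q)).$$
For $\frac12\le q\le\frac23$ we have $1\le z_q\le\lambda(z_q)$, so $0\le\tau(q)\le1$. Hence $K$ contains
$$(1-\tau(q))v_1+\tau(q)v_2=\big(L(p)(\tau(q)-\tau(p)),\,0\big),\tag{15}$$
and also its negative. This gives the matching lower bound. ∎

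## 6. Proof of Theorem 3

Both $\Lambda_0$ and $\Lambda_1$ are at most $h(1)=\log\gamma$. So $E=\frac12\log\gamma$ exactly when both equal $\log\gamma$.

*Necessity.* For $\alpha<1$, put $\psi(c)=Q(c)\,(P(c)/Q(c))^{1/(1-\alpha)}$. This is $\Psi$ of the function $R\mapsto R(c)$. By subadditivity, one step multiplies the sum of $\Psi$ over the pool by at most $\sum_c\psi(c)/\psi(c_k)$. Hence, as $\alpha\uparrow1$,
$$h(\alpha)\le(1-\alpha)\log\frac{\sum_c\psi(c)}{\min_c\psi(c)}=\log\gamma+(1-\alpha)\Big(\log\frac{Q(\mathcal X_-)}{\min_{c\in\mathcal X_+}Q(c)}+o(1)\Big).$$
If the first condition fails, then $\Lambda_0<\log\gamma$. Symmetrically, if the second fails, then $\Lambda_1<\log\gamma$.

*Sufficiency.* Take one inner state, serving as both entry points. Let it move to $\oplus$ on a nonempty set $A\subseteq\mathcal X_+$, move to $\ominus$ on a nonempty set $B\subseteq\mathcal X_-$, and stay otherwise. Then $b_R/a_R=R(B)/R(A)$, so $x-y=\log\gamma$.

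If $A$ consists of the least likely letter of $\mathcal X_+$ and $B=\mathcal X_-$, the first condition gives $y\ge0$. If $A=\mathcal X_+$ and $B$ consists of the least likely letter of $\mathcal X_-$, the second gives $x\le0$. The segment between these two vectors contains $(\log\gamma,0)$ and $(0,-\log\gamma)$. So $\Lambda_0=\Lambda_1=\log\gamma$.

For coins with $p<q$, the two conditions say that $q\le\frac12\le p$, which is impossible. ∎

## 7. Proof of Theorem 4

### 7.1 Part (a)

The adversary may use the constant biases $p$ and $q$, so $\Gamma\le E$.

For a bridge on $\{0,1\}$, let $\phi_r(s)$ be the probability of ending at $\oplus$ from $s$ under $\mathrm{Ber}(r)$. Call the bridge *monotone* if the following hold at every inner state $s$:

* reading only 1s leads to $\oplus$, and reading only 0s leads to $\ominus$;
* $\phi_r(T(s,1))\ge\phi_r(T(s,0))$ for all $r\in(0,1)$.

The ladder of a queue is monotone. Indeed, a 0 moves strictly toward $\ominus$, and a walk to $\oplus$ must pass through every intermediate rung. Concatenation preserves monotonicity, because on each part the new $\phi_r$ is a nondecreasing affine function of the old one. *Mirroring*, which exchanges the letters, the terminals and the entry points, also preserves it.

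Let $K_m\subseteq K$ be the closed convex set defined using only monotone bridges. We claim that $K_m$ contains a point $(\Lambda_0,y)$ with $y\le0$ and a point $(x,-\Lambda_1)$ with $x\ge0$.

Suppose first that $p\le\frac12\le q$. For $0\le\alpha<1$, let $\kappa$ be the supremum of $\Psi(Z)^{1/n}$ over queues. The one-step queue with no discards shows that
$$\kappa\ge(q^\alpha/p)^{1/(1-\alpha)}\ge2\ge1+\Psi(z).$$
By Lemma 4 and (4), $x-\alpha y$ has the same maximum on $K_m$ as on $K$. Applying this to $(\bar q,\bar p)$ and mirroring gives the same conclusion for $\alpha x-y$. Continuity covers $\alpha=1$. By separation, for each $(x,y)\in K$ there is $(x',y')\in K_m$ with $x'\ge x$ and $y'\le y$. This proves the claim in this case.

If $\frac12\le p<q\le\frac23$, then by (14) and (15) the segment $[v_1,v_2]\subseteq K_m$ contains $(\Lambda_0,0)$. At the parameter $\tau(p)$ it contains $(0,-\Lambda_1)$. Mirroring covers $\frac13\le p<q\le\frac12$.

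The set $K_m$ also contains $(-\log p,-\log q)$ and $(\log\bar p,\log\bar q)$. So the two claimed points can be approximated by monotone bridges with $y<0$ and $x>0$, respectively. The machine of Section 4.1 can therefore be taken to be a monotone bridge.

Against any adversary with biases at most $p$, the value of $\phi_p$ at the current state is a bounded supermartingale. Absorption occurs almost surely, because $S$ consecutive 0s force it. So the error is at most the i.i.d. error. The same argument, with the submartingale $\phi_q$, applies under hypothesis 1. Hence $\Gamma\ge E$.

### 7.2 Part (b)

We first prove that $\Gamma(p,q)\le\log(1/p)$ for all $p<q$.

Call a state *bad* if it has output 0 and lies on a cycle of the map $T(\cdot,1)$. Let $\chi(s)$ be the supremum, over adversaries under hypothesis 1, of the probability of visiting a bad state from $s$.

From a bad state, the adversary can supply only 1s and cause long-run error at least $1/S$. So either the worst-case error is at least $1/S$, or $\chi(s_0)<1$. Assume the latter. Considering the biases 1 and $q$ gives
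$$\chi(s)\ge\chi(T(s,1)),\qquad\chi(s)\ge q\chi(T(s,1))+\bar q\chi(T(s,0)).$$
Call $s$ *risky* if $\chi(T(s,0))>\chi(s)$. At a risky state, $\chi(T(s,1))<\chi(s)$.

Now supply i.i.d. $\mathrm{Ber}(p)$ letters, and let $m$ be the number of transient states. With probability at least $p^m$, the machine reads a 1 at its first visit to each risky transient state that it visits. On this event, until a closed class is entered, $\chi$ never increases and no risky state is revisited.

The class entered therefore contains a state with $\chi<1$. It contains no bad state, since i.i.d. input would reach such a state almost surely. Within this class, $S-m$ consecutive 1s lead to a cycle of $T(\cdot,1)$, and hence to output 1. The error is thus at least $p^m\cdot p^{S-m}=p^S$.

So $\Gamma\le\log(1/p)$, which is $O(\eta)$ when $p=1-2\eta$.

For the lower bound on $E$, take two inner states that are exchanged by the letter 1. On a 0, the first goes to $\oplus$ and the second to $\ominus$. Let $s^+$ be the first state and $s^-=\ominus$. Under $\mathrm{Ber}(r)$ we have $a=1/(1+r)$ and $b=1$. The vector of this bridge is therefore $v=(\log(1+p),\log(1+q))$, and
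$$\frac{v_1+tv}{1+2t}\in K\qquad\text{for all }t\ge0.$$

For $t=\log z_q/\log(1+q)$, the numerator is $(\log2+o(1),\,0)$. For $t=\log z_p/\log(1+p)$, it is $(0,\,-\log2+o(1))$. Both values of $t$ are asymptotic to $\log(1/\eta)/\log2$. Theorem 1 now gives
$$E\ge(1+o(1))\,\frac{(\log2)^2}{4\log(1/\eta)}.\qquad∎$$

## 8. What remains open

Theorem 1 determines $E$ for all full-support pairs, but its formula is a limit over schemes. We have evaluated it in closed form only in the range of Theorem 2 and in the equality case of Theorem 3. The exact adversarial exponent outside the range of Theorem 4(a) also remains open. By Theorem 4(b), it cannot always equal $E$.
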